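\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\pa}{\partial}
\newcommand{\nz}{\nabla^{(0)}}
\newcommand{\na}{\nabla^{(1)}}
\newcommand{\nb}{\nabla^{(2)}}

\begin{document}
\title{Discriminants, partial fractions and bi-flat $F$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Arsie and Lorenzoni that the orbit space of a well-generated complex reflection group carries a family of bi-flat $F$-structures whose dual product and dual connection are of Dunkl--Kohno type. The whole structure is read off from the partial fraction expansion of a Dunkl--Kohno connection with respect to the invariant of highest degree. The polynomial part is the natural connection, and the poles provide canonical coordinates. One argument covers all ranks and all values of the parameters, and the existence of flat basic invariants is proved along the way.
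\end{abstract}

\tableofcontents

\section{Introduction}

A complex reflection is a linear map of $V=\C^n$ of finite order whose fixed points form a hyperplane, its mirror. Throughout the paper $G\ne 1$ is a finite irreducible group generated by $n$ reflections, that is, a \emph{well-generated} group. Basic invariants $u^1,\dots,u^n$, of degrees $2\le d_1\le\dots\le d_n=h$, are coordinates on the space of orbits $M=V/G$. We write $p^1,\dots,p^n$ for linear coordinates on $V$ and put
\[
w_i=\frac{d_i}{h},\qquad e=\frac{\pa}{\pa u^n},\qquad
E=\frac1h\sum_ip^i\frac{\pa}{\pa p^i}=\sum_iw_iu^i\frac{\pa}{\pa u^i}.
\]
Let $\cH$ be the set of mirrors, $\Sigma\subset M$ the image of their union, and $M^\circ=M\setminus\Sigma$. For $H\in\cH$ let $\alpha_H$ be a linear form with kernel $H$, let $\kappa_H$ be the order of the cyclic group $G_H$ fixing $H$ pointwise, and let $\pi_H$ be the orthogonal projection onto $H^\perp$ for a $G$-invariant Hermitian metric.

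Two kinds of flat connections live on $M^\circ$.
\begin{enumerate}
\item Each system of basic invariants defines a connection, for which it is a system of flat coordinates.
\item Each $G$-invariant function $\tau:\cH\to\C$ defines a \emph{Dunkl--Kohno connection}
\begin{equation}\label{DK}
\nabla^\tau=\nz-\Omega_\tau,\qquad
\Omega_\tau=\sum_{H\in\cH}\tau_H\,\frac{d\alpha_H}{\alpha_H}\otimes\pi_H,
\end{equation}
where $\nz$ is the trivial connection of $V$. We call $\tau$ \emph{admissible} if $\sum_H\tau_H=n$. An example is the \emph{standard} choice $\tau=\kappa/h$.
\end{enumerate}
They are tied together by the following theorem.

\begin{theorem}\label{main}
For each admissible $\tau$ there is a unique bi-flat $F$-structure $(\na,\nb,\circ,*,e,E)$ on $M^\circ$ such that $\nb=\nabla^\tau$ and $\na$ has a system of basic invariants $u^1,\dots,u^n$ as flat coordinates. It has the following properties.
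\begin{enumerate}
\item The dual product is
\begin{equation}\label{universal}
*=\Omega_\kappa=\sum_{H\in\cH}\kappa_H\,\frac{d\alpha_H}{\alpha_H}\otimes\pi_H .
\end{equation}
\item The product $\circ$ is generically semisimple and independent of $\tau$. In the flat invariants it has a homogeneous polynomial vector potential.
\item The flat invariants satisfy
\begin{equation}\label{PDE}
\frac{\pa^2u^i}{\pa p^j\pa p^k}=\sum_l(w_i\Omega_\kappa-\Omega_\tau)^l_{jk}\,\frac{\pa u^i}{\pa p^l}.
\end{equation}
For the standard choice the tensor in brackets is $(d_i-1)\Omega_\kappa/h$.
\item Different $\tau$ give different connections $\na$, so the family depends on $|\cH/G|-1$ parameters.
\item The standard member is the only bi-flat structure with unit $e$, Euler field $E$ and flat basic invariants for which $\nb=\nz-\frac1h*$.
\end{enumerate}
\end{theorem}

Arsie and Lorenzoni found these structures in \cite{AL}, and verified them by computer, one group at a time, in ranks $2$ and $3$. Their Euler field is $hE$ and their dual product is $\frac1h*$, so their normalizing factor is $N=h$ for the weights $\kappa_H$. Part 5 identifies the standard member with the structure of \cite[Section 5]{AL}. Parts 1 and 3 then give \cite[Theorem 6.1]{AL}, and part 4 gives the families of \cite[Section 7]{AL}. We also prove, in every rank, their result that a Shephard group and its associated Coxeter group have the same family (Theorem \ref{shephard}).

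In arbitrary rank, the standard flat structure was constructed by Kato, Mano and Sekiguchi \cite{KMS} by means of Okubo systems, logarithmic vector fields and Saito bundles. A second construction, by Konishi, Minabe and Shiraishi \cite{KMSh}, rests on an almost duality for Saito structures. The general statement was recently completed by Arsie and Lorenzoni \cite{AL26}. They start from the structure of \cite{KMS,KMSh} and obtain \eqref{universal} by estimating the poles of its dual product. They obtain the families from a superpotential for $G(m,1,n)$, a computation for $F_4$, and the cases of low rank known before.

What is new here is thus the proof, which uses none of these results. We expand the Christoffel symbols of $\nabla^\tau$ in partial fractions with respect to $u^n$. The polynomial part is the limit of $\nabla^\tau$ as $u^n\to\infty$, so it is a flat connection. A single contraction with $E$ shows that the $n$ denominators are local coordinates, and it computes the residues. The two products are diagonal in these coordinates, so there are no associativity equations to verify, and the pole of $*$ along a mirror is explicit. Besides the elementary invariant theory of reflection groups, the only input is that the discriminant is monic of degree $n$ in $u^n$. This classical fact, also used in \cite{KMS,KMSh}, is the only point at which the proof of Theorem \ref{main} depends on the Shephard--Todd classification.

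Several ingredients have precedents. Taking the limit $u^n\to\infty$ is an analogue for connections of Saito's definition of the flat metric as the coefficient of $u^n$ in the Euclidean cometric \cite{Sa}. The relation between the roots of the discriminant and canonical coordinates is known from \cite{D,H} for Coxeter groups and from \cite{KMS} in general, and partial fractions are used in \cite{KMS} to study Okubo systems. Identifying the dual product by its poles and its homogeneity is the method of \cite{Dad,AL26}. For Coxeter groups and standard weights, \eqref{PDE} appears in \cite{FS}.

Section 2 contains the definitions and the standard facts that we need. In Section 3 we construct the natural connection and the canonical coordinates. In Section 4 we compute the dual product and finish the proof of Theorem \ref{main}. Section 5 deals with Shephard groups and gives two examples.

\section{Bi-flat $F$-manifolds and logarithmic connections}

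\subsection{Bi-flat $F$-manifolds}

All objects are holomorphic and all connections are torsionless. A connection $\nabla$ is \emph{compatible} with a commutative product with structure constants $c^i_{jk}$ if $\nabla_lc^i_{jk}=\nabla_jc^i_{lk}$. This says that the term linear in $\lambda$ in the curvature of $\nabla+\lambda c$ vanishes. In particular, compatibility holds if $\nabla+\lambda c$ is flat for all $\lambda$.

\begin{definition}[see \cite{AL}]\label{def}
A \emph{bi-flat $F$-structure} consists of flat connections $\na,\nb$ and commutative associative products $\circ,*$, with respective units $e,E$, such that
\begin{itemize}
\item[(a)] $[e,E]=e$, $\mathrm{Lie}_E\,\circ=\circ$ and $X*Y=E^{-1}\circ X\circ Y$;
\item[(b)] $\na e=0$ and $\nb E=0$;
\item[(c)] $\na$ is compatible with $\circ$, and $\nb$ with $*$;
\item[(d)] $(d_{\na}-d_{\nb})(X\circ)=0$ for all $X$. In terms of the symmetric tensor $S=\na-\nb$, this means that $S(Y,X\circ Z)=S(Z,X\circ Y)$ for all $X,Y,Z$.
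\end{itemize}
One calls $\na$ the \emph{natural connection}, $\nb$ the \emph{dual connection} and $*$ the \emph{dual product}.
\end{definition}

\subsection{Dunkl--Kohno connections}

Write $\pi_H=\alpha_H\otimes v_H$ with $v_H\in V$. Then
\[
\Omega_\tau(X,Y)=\sum_H\tau_H\frac{\alpha_H(X)\,\alpha_H(Y)}{\alpha_H(p)}\,v_H .
\]
This tensor is symmetric and is invariant under $G$ and under dilations. By Schur's lemma $\sum_H\tau_H\pi_H=\frac1n(\sum_H\tau_H)\,\mathrm{Id}$. Hence $\tau$ is admissible if and only if $\nabla^\tau E=0$.

We shall use the following observation several times.
\begin{quote}
(L) \emph{A rational function on $V$ that is homogeneous of negative degree, regular off the mirrors, and regular at some point of each mirror, is zero.}
\end{quote}
Indeed, it has no polar divisor, so it is a polynomial.

The next lemma and its proof by Kohno's residue argument are standard; see \cite{CHL}, and \cite{AF} for a generalization.

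\begin{lemma}\label{flat}
The connection $\nabla^\tau$ is flat for every $G$-invariant $\tau$, admissible or not.
\end{lemma}

\begin{proof}
The curvature is $\frac12\sum_{H,K}\tau_H\tau_K[\pi_H,\pi_K]\,d\log\alpha_H\wedge d\log\alpha_K$. Multiply it by $\alpha_H$ and evaluate at a generic point of $H$. There the form $d\alpha_H\wedge d\alpha_K/\alpha_K$ depends on $K$ only through $L=H\cap K$, and its coefficient is $\tau_H[\pi_H,\sum_{K\supset L}\tau_K\pi_K]$. This commutator vanishes, because $G_H$ permutes the mirrors containing $L$ and $\mathrm{Id}-\pi_H$ is the average of the elements of $G_H$. So the curvature has no pole along $H$, and (L) applies.
\end{proof}

\subsection{The discriminant}

The map $V\to M$ is a local isomorphism off the mirrors. Given $H$, choose linear coordinates $(x,y)$ on $V$ with $x=\alpha_H$ and with $y=(y^2,\dots,y^n)$ invariant under $G_H$. A generic point of $H$ has stabilizer $G_H$, and $(x^{\kappa_H},y)$ are local coordinates on $M$ near its image. Thus $\Delta=\prod_H\alpha_H^{\kappa_H}$ is a reduced equation of $\Sigma$. Put $t=u^n$ and $u'=(u^1,\dots,u^{n-1})$.

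\begin{theorem}[{\cite[Theorem 2.4]{B}}]\label{monic}
For any system of basic invariants of an irreducible well-generated group, $\Delta$ is, up to a nonzero constant factor, a monic polynomial of degree $n$ in $t$ with coefficients in $\C[u']$.
\end{theorem}

We scale $\Delta$ to be monic. Comparing degrees gives $\sum_H\kappa_H=nh$, so $\kappa/h$ is indeed admissible.

Call $u'$ \emph{generic} if the roots $t_1(u'),\dots,t_n(u')$ of $\Delta(u',\cdot)$ are distinct and each point $(u',t_a(u'))$ is the image of a point whose stabilizer is one of the groups $G_H$. Let $M'\subset M$ be the set of points $(u',t)$ with $u'$ generic. Since $\Delta$ is reduced and the projection $\Sigma\to\C^{n-1}$ is finite, $M'$ is Zariski open and meets every component of $\Sigma$. On $M'$ we have, locally in $u'$,
\begin{equation}\label{z}
\Delta=z_1\cdots z_n,\qquad z_a=t-t_a(u'),\qquad e(z_a)=1,\qquad E(z_a)=z_a .
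\end{equation}
The last identity holds because the roots $t_a$ are homogeneous of degree $h$. We denote by $\phi_s(u',t)=(u',t+s)$ the flow of $e$.

\section{The natural connection on the space of orbits}

From now on we fix an admissible $\tau$ and put $\nb=\nabla^\tau$.

\subsection{Partial fractions}

By a \emph{quadratic form} we mean a symmetric covariant $2$-tensor field.

\begin{lemma}\label{pf}
Let $q$ be a $G$-invariant quadratic form on $V$ with polynomial coefficients. Then $\Delta q$ has polynomial coefficients in the coordinates $u$, and on $M'$
\begin{equation}\label{pfeq}
q=q_\infty+\sum_{a=1}^n r_a(u')\,\frac{dz_a^2}{z_a}
\end{equation}
for some local functions $r_a$. Here $q_\infty$ is the polynomial form obtained as the quotient in the division of $\Delta q$ by $\Delta$ with respect to $t$.
\end{lemma}

\begin{proof}
Fix $H$ and put $m=\kappa_H\ge2$ and $z=x^m$. Invariance under $G_H$ forces
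\[
q=A\,x^{m-2}dx^2+\sum_jB_j\,x^{m-1}dx\,dy^j+\sum_{j,k}C_{jk}\,dy^jdy^k,
\]
where $A,B_j,C_{jk}$ are polynomials in $z$ and $y$. Thus, near a point of $\Sigma\cap M'$, the form $q$ is the sum of $m^{-2}A\,dz^2/z$ and a form holomorphic on $M$. Exactly one $z_a$ vanishes at this point, and $z=gz_a$ with $g$ invertible. The difference $dz^2/z-g\,dz_a^2/z_a$ is holomorphic. So $q$ has at most a simple pole along $z_a=0$, with polar part proportional to $dz_a^2/z_a$.

The coefficients of $q$ in the coordinates $u$ are rational and regular on $M^\circ$, so those of $\Delta q$ are polynomials. The quotient $q_\infty$ is polynomial because $\Delta$ is monic. The coefficients of $dz_a$ do not depend on $t$, so the partial fraction expansion of $q$ in $t$ has the form \eqref{pfeq}.
\end{proof}

We apply the lemma to the covariant Hessians
\begin{equation}\label{hess}
q^i=\nb du^i=\nz du^i+\sum_H\tau_H\,\frac{du^i(v_H)}{\alpha_H}\,d\alpha_H^2 .
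\end{equation}
These forms are $G$-invariant. They are polynomial on $V$, because $u^i$ is a polynomial in $x^{\kappa_H}$ and $y$, so that $du^i(v_H)=\pa_xu^i$ is divisible by $x$. Their coefficients in the coordinates $u$ are $-\Gamma^{(2)i}_{jk}$, where $\Gamma^{(2)i}_{jk}$ are the Christoffel symbols of $\nb$.

\subsection{Flat basic invariants}

\begin{proposition}\label{limit}
The limit $\na=\lim_{s\to\infty}\phi_s^*\nb$ exists and is a flat connection on all of $M$. It has a system of basic invariants as flat coordinates.
\end{proposition}

\begin{proof}
The function $\Gamma^{(2)i}_{jk}$ is homogeneous of degree $d_i-d_j-d_k<h$. Its polynomial part $\Gamma^{(1)i}_{jk}:=-(q^i_\infty)_{jk}$ has the same degree, so it does not contain $t$. Therefore
\[
\Gamma^{(2)i}_{jk}(u',t+s)\longrightarrow\Gamma^{(1)i}_{jk}(u')\qquad(s\to\infty)
\]
locally uniformly on $M$, together with all derivatives. The limit connection is flat by Lemma \ref{flat}. It is invariant under dilations because of the degrees of its symbols.

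Consider the germs $f$ at $0\in M$ with $f(0)=0$ and $\na df=0$. By flatness, $f\mapsto df(0)$ maps them isomorphically onto $T_0^*M$, and this map commutes with dilations. Hence the germ $f^i$ with $df^i(0)=du^i$ is homogeneous of degree $d_i$. It is therefore the sum of $u^i$ and a polynomial in the $u^j$ with $d_j<d_i$. So $f^1,\dots,f^n$ are basic invariants.
\end{proof}

Passing from $u^i$ to $f^i$ changes $u'$ by a polynomial automorphism and adds a polynomial in $u'$ to $t$. It does not affect $e$, $\phi_s$, $M'$ or the functions $z_a$. \emph{From now on we assume that the $u^i$ are flat for $\na$.} This means that $q^i_\infty=0$. We put $\Lambda=\na E$, which in these coordinates is $\mathrm{diag}(w_1,\dots,w_n)$.

\subsection{Canonical coordinates}

\begin{proposition}\label{canon}
The functions $z_1,\dots,z_n$ are local coordinates at every point of $M'$, and
\begin{equation}\label{key}
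\nb du^i=w_i\sum_a\frac{\pa u^i}{\pa z_a}\,\frac{dz_a^2}{z_a}.
\end{equation}
\end{proposition}

\begin{proof}
By Lemma \ref{pf} we have $\nb du^i=\sum_ar^i_a(u')\,dz_a^2/z_a$. Contract this identity with $E$. Since $\nb E=0$, the left side gives $d(E(u^i))=w_i\,du^i$. Since $E(z_a)=z_a$, we obtain
\[
w_i\,du^i=\sum_ar^i_a(u')\,dz_a .
\]
No coefficient here depends on $t$, so the identity holds on all of $M'$, including $\Sigma\cap M'$. It shows that the $n$ forms $dz_a$ span the cotangent space, and that $r^i_a=w_i\,\pa u^i/\pa z_a$.
\end{proof}

We define two products, on $M'$ and on $M'\setminus\Sigma$ respectively, by
\begin{equation}\label{products}
\circ=\sum_adz_a^2\otimes\pa_{z_a},\qquad *=\sum_a\frac{dz_a^2}{z_a}\otimes\pa_{z_a}.
\end{equation}
They depend neither on $\tau$ nor on the numbering of the roots. Formula \eqref{key} says that the structure constants of $*$ in the flat invariants satisfy $\Gamma^{(2)i}_{jk}=-w_i\,c^{*i}_{jk}$. Equivalently,
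\begin{equation}\label{duality}
\nb_XY=\na_XY-\Lambda(X*Y).
\end{equation}
In particular $\Delta c^{*i}_{jk}$ is a polynomial of degree less than $n$ in $t$, so $*$ extends to $M^\circ$. Since $\phi_s$ adds $s$ to each $z_a$, we see from \eqref{products} that
\begin{equation}\label{prodlimit}
\circ=\lim_{s\to\infty}s\,\phi_s^*(*).
\end{equation}
Thus the structure constant $c^i_{jk}$ of $\circ$ is the coefficient of $t^{n-1}$ in $\Delta c^{*i}_{jk}$. It is a homogeneous polynomial in $u'$ of degree $h+d_i-d_j-d_k$. So $\circ$ extends to $M$, and \eqref{prodlimit} holds locally uniformly on $M$.

\section{The dual product and the bi-flat structure}

\subsection{The formula for the dual product}

Let $p\in H$ be a point lying over $M'$, put $m=\kappa_H$, and number the roots so that $z_1(p)=0$. Near $p$ we have $z_1=\xi^m$, where $\xi$ is $\alpha_H$ times an invertible $G_H$-invariant function. By Proposition \ref{canon}, the functions $z_2,\dots,z_n$ restrict to local coordinates on $\Sigma$, and hence on $H$. So $(\xi,z_2,\dots,z_n)$ are local coordinates on $V$.

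The group $G_H$ multiplies $\xi$ by roots of unity and fixes the other coordinates. Hence $d\xi\otimes\pa_\xi=\pi_H$ at the points of $H$. Also, $d\xi/\xi-d\alpha_H/\alpha_H$ is holomorphic. It follows that
\begin{equation}\label{local}
\frac{d\xi^2}{\xi}\otimes\pa_\xi-\frac{d\alpha_H}{\alpha_H}\otimes\pi_H\quad\text{is holomorphic near }p.
\end{equation}

\begin{proposition}\label{dualprod}
We have $*=\Omega_\kappa$.
\end{proposition}

\begin{proof}
Substituting $z_1=\xi^m$ in \eqref{products} gives
\[
*=\kappa_H\,\frac{d\xi^2}{\xi}\otimes\pa_\xi+\sum_{b\ge2}\frac{dz_b^2}{z_b}\otimes\pa_{z_b},
\]
where $z_b(p)\neq0$ for $b\ge2$. By \eqref{local}, the tensor $*-\Omega_\kappa$ is regular at $p$. It is rational, regular off the mirrors and invariant under dilations. Its coefficients in linear coordinates thus have degree $-1$, and they vanish by (L).
\end{proof}

\subsection{Proof of Theorem \ref{main}}

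\emph{Existence.} We check Definition \ref{def}. By \eqref{z} we have $e=\sum_a\pa_{z_a}$ and $E=\sum_az_a\pa_{z_a}$. It is now immediate from \eqref{products} that the products are commutative and associative, that $e$ and $E$ are their units, and that (a) holds. These identities extend by continuity to $M^\circ$, where $\det(E\circ)=\Delta$ does not vanish.

Condition (b) holds because $e=\pa/\pa u^n$ in flat coordinates and $\tau$ is admissible.

For (c), Proposition \ref{dualprod} gives $\nb+\lambda*=\nabla^{\tau-\lambda\kappa}$, which is flat for all $\lambda$ by Lemma \ref{flat}. By Proposition \ref{limit} and \eqref{prodlimit},
\[
\na+\lambda\,\circ=\lim_{s\to\infty}\phi_s^*\bigl(\nb+\lambda s\,*\bigr)
\]
is a locally uniform limit of flat holomorphic connections. So it too is flat for all $\lambda$.

For (d), formula \eqref{duality} gives $S(Y,X\circ Z)=\Lambda(E^{-1}\circ X\circ Y\circ Z)$, which is symmetric in $Y$ and $Z$.

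\medskip
\noindent\emph{Parts 1--4.} Part 1 is Proposition \ref{dualprod}. The first sentence of part 2 is clear from \eqref{products}. By (c), the derivatives $\pa_lc^i_{jk}$ of the homogeneous polynomials $c^i_{jk}$ are symmetric in $j,k,l$. Hence $c^i_{jk}=\pa_j\pa_kA^i$ with $A^i$ a homogeneous polynomial of degree $h+d_i$. Part 3 follows by comparing \eqref{hess} with \eqref{key}, whose right side is $w_i\,du^i(\Omega_\kappa(\cdot,\cdot))$. For part 4, note that $*$ is independent of $\tau$ and that $\Lambda=\na E$. By \eqref{duality}, $\na$ determines $\nb$, and the residues of $\nb$ determine $\tau$.

\medskip
\noindent\emph{Uniqueness and part 5.} Now let $(\na,\nb,\circ,*,e,E)$ be any bi-flat structure with the given $e$ and $E$ whose natural connection has basic invariants as flat coordinates. In these coordinates $\Lambda=\na E$ is again $\mathrm{diag}(w_i)$. It suffices to show that, for $\mu=0$ and for $\mu=1/h$, the structure is determined by the connection $\nb+\mu*$.

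As in \cite{AL,AL26}, replace $X$ by $E^{-1}\circ X$ in (d) and put $Z=E$. Together with (b) this gives $S(X,Y)=S(X*Y,E)=\Lambda(X*Y)$, that is,
\begin{equation}\label{mu}
\nb+\mu*=\na-(\Lambda-\mu)\,* .
\end{equation}
Since $\na e=0$, the flow $\phi_s$ is a translation in the flat coordinates, so it preserves $\na$ and $\Lambda$. It preserves $\circ$ as well, because (c) gives $e^l\pa_lc^i_{jk}=\pa_j(e^lc^i_{lk})=0$. Finally $\phi_s^*E=E+se$, so that $\phi_s^*(*)$ is the product $(E+se)^{-1}\circ X\circ Y$, which tends to $0$ as $s\to\infty$. Hence
\[
\na=\lim_{s\to\infty}\phi_s^*(\nb+\mu*).
\]
The operator $\Lambda-\mu$ is invertible, since $w_i\ge2/h$. So \eqref{mu} determines $*$, and with it $\nb$ and $X\circ Y=(e*)^{-1}(X*Y)$. \qed

\begin{remark}
Equation \eqref{PDE} characterizes the flat invariants. Let $f$ be an invariant of degree $d_i$ that satisfies it in place of $u^i$. By \eqref{duality} we have $(\na df)(X,Y)=df\bigl((w_i-\Lambda)(X*Y)\bigr)$. The derivatives $\pa f/\pa u^j$ do not contain $t$. So in the coordinates $u$ the left side is independent of $t$, while the right side tends to $0$ as $t\to\infty$. Thus $f$ is a linear combination of the flat invariants of degree $d_i$.
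\end{remark}

\section{Shephard groups and their associated Coxeter groups}

Let $G$ be a Shephard group, that is, the symmetry group of a regular complex polytope. Let $W$ be the Coxeter group obtained by replacing the orders of the generators by $2$ in the standard presentation of $G$. Orlik and Solomon \cite{OS} proved that the degrees of $G$ and $W$ are proportional, and that in suitable basic invariants their discriminants are the same polynomial. We use these invariants to identify the two orbit spaces, together with $e$, $E$ and $\Delta$. For both groups, the orbits of mirrors correspond to the components of $\Sigma$. For earlier forms of the correspondence below, see \cite{CHL,Dad,KM}.

\begin{theorem}\label{shephard}
The groups $G$ and $W$ have the same family of bi-flat $F$-structures. Corresponding members have the same value of
\[
\beta_H=\frac{1-\tau_H}{\kappa_H}
\]
on each component of $\Sigma$. Exactly one member is the structure underlying Dubrovin's Frobenius manifold. It is given by $\beta_H=\frac12-\frac1{h_W}$ for all $H$, where $h_W$ is the Coxeter number of $W$.
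\end{theorem}

\begin{proof}
Let $\nabla$ be a rational connection on $M$, regular on $M^\circ$ and invariant under dilations. Use the coordinates $(\xi,z_2,\dots,z_n)$ of Section 4.1, and let $b,c$ range from $2$ to $n$. By \eqref{local} and (L), we have $\nabla=\nabla^\tau$ if and only if, near a generic point of each mirror, the forms $\nabla dz_b$ and $\nabla d\xi-\tau_H\,d\xi^2/\xi$ are holomorphic on $V$. With $\theta=dz_1/z_1=\kappa_H\,d\xi/\xi$, the last condition says that $\nabla\theta+\beta_H\theta^2$ has at most a simple pole on $V$.

The forms $\nabla dz_b$ and $\nabla\theta+\beta_H\theta^2$ are $G_H$-invariant. Counting powers of $\xi$ modulo $\kappa_H\ge2$, as in Lemma \ref{pf}, we find that such a form
\begin{itemize}
\item is holomorphic on $V$ if and only if it is a combination of $z_1\theta^2$, $z_1\theta\,dz_b$ and $dz_b\,dz_c$;
\item has at most a simple pole on $V$ if and only if it is a combination of $z_1\theta^2$, $\theta\,dz_b$ and $dz_b\,dz_c$.
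\end{itemize}
In both cases the coefficients are holomorphic on $M$. Neither description involves $\kappa_H$. Hence the condition $\nabla=\nabla^\tau$ depends only on $M$, $e$, $E$, $\Delta$ and $\beta$, and the two groups have the same Dunkl--Kohno connections. Admissibility is the condition $\nabla E=0$ for both. The first two assertions now follow from the uniqueness in Theorem \ref{main}.

Dubrovin's Frobenius structure for $G$ is that of $W$ \cite{Dad}. The latter has unit $e$, Euler field $E$ and flat basic invariants, and the trivial connection of the reflection representation of $W$ equals $\na-(\Lambda-1/h_W)*$ \cite[Lectures 3 and 4]{D}. Its dual connection $\na-\Lambda*$ therefore satisfies the condition of part 5 of Theorem \ref{main} for $W$. So it is the standard member for $W$, with $\kappa_H=2$ and $\tau_H=2/h_W$. By part 4 no other member coincides with it.
\end{proof}

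The Coxeter groups $B_2$, $I_2(6)$, $I_2(8)$, $I_2(10)$ and $B_3$ have two orbits of mirrors. This accounts for the one-parameter families found in \cite{AL} for $G_5$, $G_6$, $G_9$, $G_{10}$, $G_{14}$, $G_{17}$, $G_{18}$, $G_{21}$ and $G_{26}$. We close with two comparisons with the computations made there.

\subsection{The case of $G_{26}$}

Here $W=B_3$ and $h_W=6$, so the Frobenius member has $\tau_H=1-\kappa_H/3$. The nine mirrors of order $2$ have weight $1/3$, and the twelve mirrors of order $3$ have weight $0$. These are the weights given by \cite[Section 7.1]{AL} at the Frobenius value $c_1=-1/4$ of the parameter used there.

\subsection{The case of rank two with two orbits}

Here $z_1$ and $z_2$ are the two irreducible factors of $\Delta$, and $v=z_1-z_2$ is a multiple of a power of $u^1$. The flat invariant of degree $h$ is $u^2=z_1-cv$ for some constant $c$.

By the proof of Theorem \ref{shephard}, the polar part of $\nb dz_a$ along $z_a=0$ is $(1-\beta_a)\,dz_a^2/z_a$. Comparison with \eqref{duality} gives $\beta_a=dz_a\bigl((1-\Lambda)\pa_{z_a}\bigr)$. In the coordinates $(v,u^2)$ we have $1-\Lambda=(1-w_1)\,dv\otimes\pa_v$. Hence $\beta_1=(1-w_1)c$ and $\beta_2=(1-w_1)(1-c)$, so that
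\[
u^2=\frac{\beta_2z_1+\beta_1z_2}{\beta_1+\beta_2}.
\]
For $G_9$, in the invariants $U_1,U_2$ of \cite[Section 5]{AL}, we have $z_1=U_2$ and $z_2=U_2-U_1^3$. The orders are $2$ and $4$, and $h=24$. The standard weights give $\beta_1=11/24$ and $\beta_2=5/24$. Thus $u^2=U_2-\frac{11}{16}U_1^3$, as found there.

\end{document}
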